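\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\bC}{\mathbf C}
\newcommand{\bd}{\mathbf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{\bfseries Strong Unique Continuation and Decay Rates\\
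at Special Lagrangian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong unique continuation at singular points of exact special
Lagrangian cycles in $\Cx^n$: a cycle that has contact of infinite order with
a tame tangent cone coincides with that cone near the point. Tameness means
multiplicity one together with a codimension-two bound for the singular set.
It holds for all subanalytic cones of multiplicity one and for all cones of
density less than two. The cone may have non-isolated singularities, and no
stability, integrability, or product structure is assumed. When all tangent
cones at a point are tame and the cycle is not locally conical, we show that
the density excess has an exact finite decay exponent, given by the degree of
a homogeneous harmonic function on the cone. A positive exponent forces the
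tangent cone to be unique. The proof combines propagation of the doubling
index of the Liouville potential, a capacitary harmonic approximation, and a
Carleman estimate on the singular cone.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}

Let $L$ be a special Lagrangian cycle in the unit ball $B_1\subset\Cx^n$,
$n\ge3$. By this we mean an integral $n$-current without boundary in $B_1$,
calibrated by
$\operatorname{Re}(e^{i\theta}\,\mathrm dz_1\wedge\dots\wedge\mathrm dz_n)$
for a constant $\theta$. Such a current minimizes area \cite{HL}. Let $\mu$ be
its mass measure, suppose that $0\in\spt L$, and let $\Theta$ be the density
at $0$. The monotonicity formula expresses the density excess as
\begin{equation}\label{eq:excess}
 \cE(r):=\frac{\mu(B_r)}{\omega_nr^n}-\Theta
 =\frac1{\omega_n}\int_{B_r}\frac{|x^\perp|^2}{|x|^{n+2}}\dd\mu .
\end{equation}
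It vanishes exactly when $L$ is a cone in $B_r$. The strong unique
continuation problem at a singular point asks whether $L$ can approach a
tangent cone faster than every power of $r$ without being equal to it. We show
that this is impossible under the following two conditions.

The first condition concerns $L$ and is the one used by Collins--Li \cite{CL}.
Let $J$ be the complex structure of $\Cx^n$.
\begin{enumerate}[label=\textup{(A1)},leftmargin=3em]
\item \textbf{Exactness.} There is a smooth function $\beta$ on the regular
part of $L$ such that
\begin{equation}\label{eq:potential}
 \nabla\beta=(Jx)^\top=J(x^\perp).
\end{equation}
\end{enumerate}
We call $\beta$ a Liouville potential. It is not assumed to be bounded or to
extend continuously to the singular set.

The second condition concerns a special Lagrangian cone $\bC$, with mass
measure $\mu_\bC$. For $x\in\spt\bC$, the regularity scale $r_\bC(x)$ is the
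largest $\rho\in[0,|x|]$ such that all points of $\spt\bC\cap B_\rho(x)$ are
regular points of density one and
\[
 \dist(z-y,T_y\bC)\le\rho^{-1}|z-y|^2,
 \qquad y,z\in\spt\bC\cap B_\rho(x).
\]
\begin{enumerate}[label=\textup{(A2)},leftmargin=3em]
\item \textbf{Tameness.} There are $K\ge1$ and a $1$-Lipschitz function
$d:\Cx^n\to[0,\infty)$, positively homogeneous of degree one, such that
\begin{alignat}{2}
 &r_\bC(x)\ge K^{-1}d(x)^K,&\qquad&x\in\spt\bC,\quad|x|=1,
 \label{eq:tame1}\\
 &\mu_\bC\bigl(B_s(x)\cap\{d<\rho\}\bigr)\le K\rho^2s^{n-2},
 &&x\in\Cx^n,\quad0<\rho\le s.\label{eq:tame2}
\end{alignat}
\end{enumerate}
A tame cone has multiplicity one. Appendix~\ref{sec:tame} shows that every
multiplicity-one cone with subanalytic support is tame. This includes finite
unions of distinct planes and all multiplicity-one cones $\R^k\times\bC_0$ for
which the link of $\bC_0$ is a compact immersed submanifold. Every cone of
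density less than two is also tame, with no assumption on its singular set.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $L$ satisfy \textup{(A1)}, and let $\bC$ be a tangent cone of $L$ at $0$
that satisfies \textup{(A2)}. Suppose that, as $r\to0$, either
\begin{equation}\label{eq:flat-distance}
 \int_{B_r}\dist(x,\spt\bC)^2\dd\mu=O(r^k)\qquad\text{for every }k,
\end{equation}
or
\begin{equation}\label{eq:flat-excess}
 \cE(r)=O(r^k)\qquad\text{for every }k.
\end{equation}
Then $L=\bC$ in a neighborhood of $0$.
\end{theorem}

We deduce it from a statement that identifies the order of contact. Let
$\cD(\bC)\subset[0,\infty)$ be the discrete set of degrees of homogeneous
harmonic functions on a tame cone $\bC$; see \eqref{eq:eigen}.

\begin{theorem}\label{thm:rate}
Let $L$ satisfy \textup{(A1)}, and suppose that every tangent cone of $L$ at
$0$ satisfies \textup{(A2)}. If $L$ is not a cone in any neighborhood of $0$,
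then there is a number $\alpha\in[2,\infty)$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=3em]
\item $\cE(r)=r^{2(\alpha-2)+o(1)}$ as $r\to0$.
\item $\alpha\in\cD(\bC)$ for every tangent cone $\bC$ at $0$.
\item If $\alpha>2$, the tangent cone at $0$ is unique.
\item Whenever the tangent cone $\bC$ is unique,
\[
 r^{-n-2}\int_{B_r}\dist(x,\spt\bC)^2\dd\mu\ge r^{2(\alpha-2)+o(1)}.
\]
\end{enumerate}
\end{theorem}

In particular, a bound $\cE(r_j)\le r_j^a$ with $a>0$ along a single sequence
$r_j\to0$ gives power decay at all small scales and a unique tangent cone. In
two situations no hypothesis on the tangent cones is needed.

\begin{corollary}\label{cor:automatic}
The conclusions of Theorems~\ref{thm:main} and \ref{thm:rate} hold without
assuming \textup{(A2)} if $L$ is exact and $\Theta<2$. They hold without
assuming \textup{(A1)} or \textup{(A2)} if $L$ is the gradient graph of a
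$C^{1,1}$ function $u$ satisfying
\[
 \sum_{i=1}^n\arctan\lambda_i(D^2u)=\mathrm{const}
 \qquad\text{almost everywhere}.
\]
In the latter case, if $u_0$ is positively homogeneous of degree two and
$u-u_0=O(|x|^k)$ for every $k$, then $u=u_0$ near $0$.
\end{corollary}

\begin{remark}
We do not know whether \textup{(A1)} or \textup{(A2)} can be removed. In
particular, tangent cones of higher multiplicity are not treated. When
$\alpha=2$, the excess decays more slowly than every power, and we make no
claim about uniqueness of the tangent cone.
\end{remark}

At a regular point of a minimal submanifold, strong unique continuation is a
statement about an elliptic system and goes back to Aronszajn \cite{Aro}. If a
tangent cone has multiplicity one and a smooth link, Simon's theorem
\cite{Sim83} represents the submanifold as a graph over the cone, so the
question again concerns a smooth elliptic system, now on a half-cylinder.
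Brena--Decio \cite{BD} proved that an area-minimizing current having contact
of infinite order with a smooth minimal submanifold coincides with it. Their
result allows higher multiplicity, but the comparison surface is regular. The
role of such statements in regularity theory is discussed by
Brena--Decio--De~Lellis \cite{BDD}.

A cone with non-isolated singularities presents a different difficulty. The
submanifold need not be a graph over the cone at any scale, and its singular
set may be unrelated to that of the cone. Sz\'ekelyhidi \cite{Sze} proved
strong unique continuation for minimal hypersurfaces with a multiplicity-one
tangent cone $\bC_0\times\R$, where $\bC_0$ has a smooth link and is strictly
stable and strictly minimizing. His proof uses barriers built from the
Hardt--Simon foliation and a quantitative three-annulus lemma. This is the
closest earlier result, and we know of no earlier one for a singular link in
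higher codimension. Simon's examples \cite{Sim23} show that the conclusion of
\cite{Sze} can fail after a smooth perturbation of the Euclidean metric.

For special Lagrangians, Collins--Li \cite{CL} proved uniqueness of tangent
cones $\R^k\times\bC_0$ of exact cycles when $\bC_0$ is integrable and has a
smooth connected link. We take from their paper the idea of using the
harmonicity of $\beta$ to control $L$ near the singular set of the cone. Ye
constructed isolated singularities with cylindrical tangent cones \cite{Ye1}
and proved regularity of the singular set near stable cylinders \cite{Ye2}.
Li \cite{Li} obtained uniqueness for certain cones in $\Cx^3$ with immersed
links, where the height over the cone can concentrate near the singular rays.
Theorem~\ref{thm:main} applies to exact cycles with any of these tangent
cones, including cones that can be smoothed by arbitrarily small necks.

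The proof has three parts. First, we show that the doubling index of $\beta$
has a limit $\alpha\in[2,\infty]$. By compactness, the index cannot cross
upward a value outside $\cD(\bC)$ while $L$ is close to $\bC$. This is a form
of the three-annulus argument of \cite{Sim83}; we use it in the manner of the
threshold lemmas of Lin--Shen \cite{LS} and Chen \cite[Lemma~2.3]{Chen}. The
cone may move with the scale, but its motion is summable while the index stays
away from $2$.

Compactness cannot exclude $\alpha=\infty$, since the required closeness to
the cone depends on the threshold. The second part is therefore quantitative.
If $L$ is within $e^{-S}$ of $\bC$, the region where it is not a graph has
capacity $O(S^{-1})$. No power of $e^{-S}$ is available, because the singular
set may have codimension two. Comparison with an equilibrium potential shows
that $\beta$ is nevertheless approximated by harmonic functions on $\bC$ with
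squared relative error $O(S^{-1-1/n})$.

Third, the function $S^{-1-1/n}$ is integrable at infinity. We can therefore
absorb this error with a convex Carleman weight whose slope changes only by a
bounded factor. The use of convexity follows Agmon--Nirenberg \cite{AN}.
Carleman weights adapted to the solution appear in the work of Wolff
\cite{Wol} and Koch--Tataru \cite{KT}.

Section~\ref{sec:potential} collects the estimates for $\beta$ and the linear
theory on tame cones. The three parts of the proof occupy
Sections~\ref{sec:threshold}, \ref{sec:approximation} and \ref{sec:finite}.
Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and \ref{thm:rate} and
Corollary~\ref{cor:automatic}. Appendix~\ref{sec:tame} gives the criteria for
\textup{(A2)}.

\subsection{Notation and definitions}

We write $\reg L$ for the regular part of $L$ with the origin removed, and
$\sing L$ for the rest of the support; the same convention applies to cones.
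The operators $\nabla$ and $\Delta$ are intrinsic, and suprema of functions on
$L$ are taken over $\reg L$. After a dilation, monotonicity gives a constant
$\Lambda$ with
\begin{equation}\label{eq:mass}
 \omega_ns^n\le\mu(B_s(y))\le\Lambda s^n,
 \qquad y\in\spt L,\quad B_s(y)\subset B_1.
\end{equation}
The same bounds hold for tangent cones. Unless stated otherwise, $c$ and $C$
denote positive constants depending only on $n$, $\Lambda$ and $K$.

Set $\mu_r(A)=r^{-n}\mu(rA)$. The rescaled cycle with mass measure $\mu_r$ has
the Liouville potential $r^{-2}\beta(r\,\cdot)$. A calibrated current is
determined by its mass measure. We compare measures by
\[
 \bd(\mu,\mu')=\sup\left\{\Bigl|\int\varphi\dd(\mu-\mu')\Bigr|:
 \spt\varphi\subset B_1,\ \Lip\varphi\le1\right\}.
\]
Standard facts on stationary varifolds and minimizing currents, including
Allard's regularity theorem and the constancy theorem, are used as in
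\cite{SimGMT}. We also use Almgren's theorem that the singular set of an
area-minimizing $n$-current has dimension at most $n-2$ \cite{Alm}.

\section{The Liouville potential and analysis on tame cones}
\label{sec:potential}

Call a function on $\reg L$ \emph{admissible} if it is bounded and locally
Lipschitz, with bounded gradient. Since $\mathcal H^{n-1}(\sing L)=0$,
\eqref{eq:mass} provides cutoff functions that vanish near any given compact
part of $\sing L$, tend to one almost everywhere, and have gradients tending to
zero in $L^1(\mu)$. Thus the divergence theorem on $\reg L$ has no
contribution from $\sing L$ for bounded vector fields with bounded divergence.

For an admissible $f\ge0$, put
$\theta_f(y,s)=(\omega_ns^n)^{-1}\int_{B_s(y)}f\dd\mu$. The usual proof of
the monotonicity formula then gives, for $0<s<r$ and $B_r(y)\subset B_1$,
\begin{equation}\label{eq:weighted}
 \theta_f(y,r)-\theta_f(y,s)
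 \ge\int_s^r\frac1{\omega_n\rho^{n+1}}
 \int_{B_\rho(y)}(x-y)\cdot\nabla f\dd\mu\dd\rho.
\end{equation}

A potential can be changed by a constant on each component of $\reg L$. The
next lemma fixes these constants.

\begin{lemma}\label{lem:normalization}
If $L$ satisfies \textup{(A1)}, then near $0$ it has a Liouville potential
such that
\begin{equation}\label{eq:normalization}
 \beta(x)=o(|x|^2)\qquad(x\to0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be any potential. The images under $\beta$ of the measures
$(\omega_ns^n)^{-1}\mu|_{B_s}$ have bounded mass. Let $\nu$ be a vague limit
of them along a sequence $s\to0$. It is a finite measure on $\R$.

Fix $0<\eps\le1$. For $y\in\reg L$ near $0$, set $r=2|y|$ and
\[
 f=\Bigl(1-\frac{|\beta-\beta(y)|}{\eps r^2}\Bigr)_+ .
\]
This function is admissible, $f(y)=1$, and
$|\nabla f|\le|x^\perp|/(\eps r^2)\le1/(\eps r)$ on $B_r$. By
\eqref{eq:weighted}, $\theta_f(y,s)\ge1-Cs/(\eps r)$ for $s\le r/2$. Taking
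$s=c\eps r$, we find $\theta_f(0,r)\ge2c_\eps$ with $c_\eps>0$ independent of
$y$. By \eqref{eq:excess} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1-excess}
 \int_{B_\rho}|x^\perp|\dd\mu\le C\rho^{n+1}\cE(\rho)^{1/2}.
\end{equation}
Applying \eqref{eq:weighted} to $1-f$ with center $0$, we obtain
\[
 \theta_f(0,s)\ge\theta_f(0,r)-\cE(r)-C\eps^{-1}\cE(r)^{1/2}\ge c_\eps
 \qquad(0<s<r),
\]
provided $y$ is close enough to $0$. Hence the closed interval of radius
$\eps r^2$ about $\beta(y)$ has $\nu$-measure at least $c_\eps$.

Let $A_\eps$ be the finite set of atoms of $\nu$ of mass at least $c_\eps$.
Every sufficiently short interval of measure at least $c_\eps$ meets $A_\eps$.
Otherwise a sequence of such intervals avoiding $A_\eps$ would shrink to a
point, since $\nu$ is finite. That point would belong to $A_\eps$, and all its
punctured neighborhoods would have measure at least $c_\eps$, which is
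impossible. Consequently
\[
 \dist(\beta(y),A_\eps)\le4\eps|y|^2\qquad\text{for all }y\in\reg L\text{ near }0.
\]
For $y$ near $0$, the point $a(y)\in A_1$ nearest to $\beta(y)$ is therefore a
locally constant function of $y$. Since $A_1\cup A_\eps$ is finite, $a(y)$ is
also the nearest point of $A_\eps$ once $|y|$ is small in terms of $\eps$. Thus
$\beta-a$ satisfies \eqref{eq:normalization}.
\end{proof}

After another dilation, we assume from now on that $\beta$ is bounded on
$\reg L$ and satisfies \eqref{eq:normalization}. It is then admissible. Since
$L$ is minimal and $J$ is skew-symmetric, \eqref{eq:potential} gives
$\Delta\beta=0$ on $\reg L$. Integration by parts shows that
\[
 \int_{B_\rho(y)}(x-y)\cdot\nabla\beta^2\dd\mu
 =\int_{B_\rho(y)}(\rho^2-|x-y|^2)|\nabla\beta|^2\dd\mu\ge0.
\]
As in \cite{CL}, we obtain the mean value and Caccioppoli inequalities
\begin{align}
 \beta(y)^2&\le\frac1{\omega_ns^n}\int_{B_s(y)}\beta^2\dd\mu,
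 \qquad y\in\reg L,\label{eq:mean-value}\\
 \int_{B_s(y)}|\nabla\beta|^2\dd\mu
 &\le\frac{4}{(r-s)^2}\int_{B_r(y)}\beta^2\dd\mu,
 \qquad0<s<r.\label{eq:caccioppoli}
\end{align}
The gradient of $\beta$ also controls the motion of the rescaled cycles. For
$\varphi\in C_c^1(B_1)$, stationarity applied to the field $\varphi(x/\rho)x$
gives
\[
 \frac{\mathrm d}{\mathrm d\rho}\int\varphi\dd\mu_\rho
 =-\rho^{-n-2}\int x^\perp\cdot(D\varphi)(x/\rho)\dd\mu.
\]
Since $|x^\perp|=|\nabla\beta|$,
\begin{equation}\label{eq:motion}
 \bd(\mu_r,\mu_s)\le\int_s^r\rho^{-n-2}\int_{B_\rho}|\nabla\beta|\dd\mu\dd\rho,
 \qquad0<s<r.
\end{equation}

For the rest of this section, let $\bC$ be a tame cone.

\begin{lemma}\label{lem:cutoff}
For $0<a\le s/16$, there is a Lipschitz function $\chi:\Cx^n\to[0,1]$, equal
to one on $\{d\le a\}$ and to zero on $\{d\ge\sqrt{as}\}$, such that
\[
 \int_{B_s(x)}\bigl(|\nabla\chi|^2+s^{-2}\chi^2\bigr)\dd\mu_\bC
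 \le\frac{Cs^{n-2}}{\log(s/a)}\qquad(x\in\Cx^n).
\]
\end{lemma}

\begin{proof}
Take $\chi$ affine in $\log d$ on $\{a\le d\le\sqrt{as}\}$. There
$|\nabla\chi|\le2/(d\log(s/a))$. By \eqref{eq:tame2}, the integral of $d^{-2}$
over each dyadic shell $B_s(x)\cap\{2^ja\le d<2^{j+1}a\}$ meeting this region
is at most $4Ks^{n-2}$, and there are at most $C\log(s/a)$ such shells. The
term $s^{-2}\chi^2$ contributes at most $K(a/s)s^{n-2}$.
\end{proof}

For an open set $O\subset\Cx^n$, let $H^1(O)$ be the Sobolev space of the
manifold $\reg\bC\cap O$, and let $H_0^1(O)$ be the closure of
$C_c^\infty(\reg\bC\cap O)$ in it. A function in $H^1(O)$ that vanishes
outside a compact subset of $O$ belongs to $H_0^1(O)$. To see this, truncate
it, multiply by $1-\chi$, and let $a\to0$ in Lemma~\ref{lem:cutoff}. In
particular, the Caccioppoli inequality holds for functions in $H^1(O)$ that
are harmonic on $\reg\bC\cap O$. The same cutoffs show that a bounded harmonic
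function on $\reg\bC\cap O$ lies in $H^1(O')$ for every $O'\Subset O$. The
Michael--Simon inequality \cite{MS} gives
\begin{equation}\label{eq:sobolev}
 \|f\|_{L^{2n/(n-2)}(\mu_\bC)}\le C\|\nabla f\|_{L^2(\mu_\bC)},
 \qquad f\in H_0^1(O).
\end{equation}

Let $\Sigma=\reg\bC\cap\partial B_1$. Applying \eqref{eq:sobolev} to a radial
cutoff times the extension of degree zero, we see that $H^1(\Sigma)$ embeds in
$L^{2n/(n-2)}(\Sigma)$. Since $\Sigma$ has finite volume, Rellich's theorem on
compact subsets shows that $H^1(\Sigma)\subset L^2(\Sigma)$ is compact. Hence
$L^2(\Sigma)$ has an orthonormal basis $\phi_k\in H^1(\Sigma)$ with
\begin{equation}\label{eq:eigen}
 \int_\Sigma\nabla\phi_k\cdot\nabla\psi
 =\alpha_k(\alpha_k+n-2)\int_\Sigma\phi_k\psi
 \quad(\psi\in H^1(\Sigma)),\qquad0\le\alpha_k\to\infty.
\end{equation}
We set $\cD(\bC)=\{\alpha_k\}$. The indicator of each component of $\Sigma$ is
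an eigenfunction with eigenvalue zero, so $\reg\bC$ has finitely many
components.

Write $t=t(x)=-\log|x|$. Suppose that $v\in H^1$ and $\Delta v\in L^2$ on an
annulus of $\reg\bC$, and let $v_k(t)$ be the coefficient of $\phi_k$ in $v$.
The products $\zeta(t)\phi_k$, with $\zeta$ smooth and compactly supported,
belong to $H_0^1$. Testing with them shows that the coefficient of $\phi_k$ in
$|x|^2\Delta v$ is
\begin{equation}\label{eq:factorization}
 (\partial_t-\alpha_k-n+2)(\partial_t+\alpha_k)v_k.
\end{equation}
In particular, a harmonic function $u$ on $\reg\bC\cap B_R$ that is bounded on
smaller balls has an expansion $u=\sum_ku_k|x|^{\alpha_k}\phi_k$ with
$u_k\in\R$. Therefore
\[
 H_u(s):=s^{-n}\int_{B_s}u^2\dd\mu_\bC
 =\sum_k\frac{u_k^2}{n+2\alpha_k}s^{2\alpha_k},\qquad0<s\le R.
\]
For $b\in\R$, we have $4^{\alpha_k-b}+4^{b-\alpha_k}>2$ unless $\alpha_k=b$.
Comparing the series term by term, we obtain
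\begin{equation}\label{eq:rigidity}
 4^{-b}H_u(s)+4^bH_u(s/4)\le2H_u(s/2)
 \quad\Longrightarrow\quad u_k=0\ \text{ whenever }\alpha_k\ne b.
\end{equation}

\section{Compactness and convergence of the doubling index}
\label{sec:threshold}

Throughout this section, $L$ satisfies the hypotheses of
Theorem~\ref{thm:rate}. Since $L$ is not a cone near $0$, the potential does
not vanish identically in any ball $B_r$. Define
\[
 H(r)=r^{-n}\int_{B_r}\beta^2\dd\mu>0,\qquad
 D_j=\log_4\frac{H(2^{-j})}{H(2^{-j-1})},\qquad
 e_j=4^jH(2^{-j})^{1/2}.
\]
By \eqref{eq:normalization}, and by the definitions,
\begin{equation}\label{eq:ej}
 e_j\to0,\qquad e_{j+1}=2^{2-D_j}e_j.
\end{equation}
Equations~\eqref{eq:caccioppoli} and \eqref{eq:motion} give
\begin{equation}\label{eq:dyadic-motion}
 \bd(\mu_{2^{-j}},\mu_r)\le Ce_{j-1},\qquad2^{-j-1}\le r\le2^{-j}.
\end{equation}

\begin{lemma}\label{lem:compactness}
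Let $r_i\to0$ and $\mu_{r_i}\to\mu_\bC$. Suppose that
$\sup_iH(Rr_i)/H(r_i)<\infty$ for some $R\ge1$. Along a subsequence, the
functions $H(r_i)^{-1/2}\beta(r_i\,\cdot)$ converge smoothly on compact subsets
of $\reg\bC\cap B_R$ to a harmonic function $u$ that is bounded on smaller
balls. Moreover,
\[
 H_u(s)=\lim_i\frac{H(sr_i)}{H(r_i)}\quad(0<s<R),\qquad
 H_u(R)\le\liminf_i\frac{H(Rr_i)}{H(r_i)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mean-value}, the functions are uniformly bounded on $B_s$ for
each $s<R$. Since $\bC$ has multiplicity one, Allard's theorem shows that the
rescaled cycles converge smoothly, as single graphs, near compact subsets of
$\reg\bC$. Interior estimates give the limit $u$. The set $\sing\bC$ is closed
and $\mu_\bC$-null. Its small neighborhoods in $B_s$ thus have small
$\mu_{r_i}$-measure for large $i$, and the uniform bound gives convergence of
the integrals over $B_s$. Letting $s\uparrow R$ proves the last inequality.
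\end{proof}

\begin{lemma}\label{lem:threshold}
Let $j_i\to\infty$, $\mu_{2^{-j_i}}\to\mu_\bC$, and $b\in\R\setminus\cD(\bC)$.
For all large $i$, the inequality $D_{j_i}\le b$ implies $D_{j_i+1}<b$.
\end{lemma}

\begin{proof}
Otherwise $D_{j_i}\le b\le D_{j_i+1}$ along a subsequence.
Lemma~\ref{lem:compactness}, with $R=1$, yields a harmonic function $u$ with
\[
 H_u(1)\le1\le4^bH_u(1/2),\qquad4^bH_u(1/4)\le H_u(1/2).
\]
By \eqref{eq:rigidity} and $b\notin\cD(\bC)$, we have $u=0$. This contradicts
$H_u(1/2)\ge4^{-b}$.
\end{proof}

\begin{proposition}\label{prop:limit}
The limit $\alpha=\lim_jD_j$ exists in $[2,\infty]$. If $\alpha>2$, the
tangent cone at $0$ is unique.
\end{proposition}

\begin{proof}
Suppose the limit does not exist in $[-\infty,\infty]$. Choose
\[
 \liminf_jD_j<b_1<b_2<\limsup_jD_j,\qquad2\notin[b_1,b_2].
\]
There are indices $p_i<q_i$, with $p_i\to\infty$, such that
\[
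 D_{p_i}\le b_1,\qquad D_{q_i}\ge b_2,\qquad
 b_1<D_j<b_2\quad(p_i<j<q_i).
\]
By \eqref{eq:ej}, the numbers $e_{p_i+1},\dots,e_{q_i}$ decrease geometrically
if $b_1>2$ and increase geometrically if $b_2<2$. In either case,
\[
 \sum_{j=p_i-1}^{q_i}e_j\le C(b_1,b_2)\sup_{j\ge p_i-1}e_j\longrightarrow0.
\]
Pass to a subsequence with $\mu_{2^{-p_i}}\to\mu_\bC$, and choose
$b\in(b_1,b_2)\setminus\cD(\bC)$. There is $j_i\in[p_i,q_i)$ with
$D_{j_i}\le b<D_{j_i+1}$. By \eqref{eq:dyadic-motion},
$\mu_{2^{-j_i}}\to\mu_\bC$ in $B_1$, and hence everywhere, because all
subsequential limits are cones. This contradicts Lemma~\ref{lem:threshold}.

Thus the limit exists, and \eqref{eq:ej} shows that it is at least $2$. If it
exceeds $2$, then $\sum_je_j<\infty$, and \eqref{eq:dyadic-motion} shows that
$\mu_r$ converges as $r\to0$.
\end{proof}

\section{Harmonic approximation across the singular set}
\label{sec:approximation}

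We begin with a standard consequence of Allard's theorem.

\begin{lemma}\label{lem:graph}
There are $c,C,\xi_0>0$, depending only on $n$, with the following property.
Let $y\in\spt\bC$, $r_\bC(y)\ge\sigma>0$, and $0<\xi\le\xi_0$. Suppose that
$L$ is a special Lagrangian cycle in $B_\sigma(y)$ and
\[
 \Bigl|\int\varphi\dd(\mu-\mu_\bC)\Bigr|\le(\xi\sigma)^{n+1}\Lip\varphi
 \qquad\bigl(\spt\varphi\subset B_\sigma(y)\bigr).
\]
Then, in $B_{c\sigma}(y)$, $L$ is the multiplicity-one graph of a smooth normal
field $w$ on $\bC\cap B_{2c\sigma}(y)$, and $\sigma^{-1}|w|+|Dw|\le C\xi$.
\end{lemma}

\begin{proof}
Take $\sigma=1$. If a ball $B_a(x)\Subset B_1(y)$ is centered on one of the two
supports and misses the other, then $\varphi=(a-|\cdot-x|)_+$ and the lower
mass bound give $a\le C\xi$. The supports are therefore within $C\xi$ of each
other in $B_{1/2}(y)$. In a ball about $y$ of small dimensional radius, $\bC$
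is a single graph of small slope, so its mass ratio is close to one. The same
holds for $L$ if $\xi_0$ is small. By Allard's theorem, $L$ is a smooth graph
with bounded derivatives in a smaller ball. The difference of the two graphs
solves a linear elliptic system and is bounded by $C\xi$. Interior estimates
complete the proof.
\end{proof}

In the rest of this section, $\bC$ is tame, and $L$ is a cycle in $B_R$ with
the mass bounds \eqref{eq:mass} and a bounded Liouville potential. Let $u$ be
a constant multiple of the potential. We assume
\begin{equation}\label{eq:close}
 \bd(\mu_r,\mu_\bC)\le e^{-2S/3},\qquad0<r\le R,
\end{equation}
where $S$ is large in terms of $n$, $\Lambda$ and $K$. Set
\begin{equation}\label{eq:rho}
 \rho=\exp\Bigl(-\frac{S}{4K(n+1)}\Bigr),\qquad\xi=\rho^K\le\rho,
\end{equation}
so that $\xi^{n+1}=e^{-S/4}$. The test function in the preceding proof shows
that
\begin{equation}\label{eq:hausdorff}
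 \dist(x,\spt\bC)\le\xi^2|x|,\qquad x\in\spt L,\quad|x|<(1-S^{-2})R.
\end{equation}
Let
\[
 U=\{y\in\spt\bC:\ |y|<(1-S^{-2})R,\ d(y)>\rho|y|\}.
\]
For $y\in U$, \eqref{eq:tame1} gives $r_\bC(y)\ge\sigma:=K^{-1}\xi|y|$. Since
$e^{-2S/3}(2|y|)^{n+1}\le(\xi\sigma)^{n+1}$, Lemma~\ref{lem:graph} applies at
$y$. The local normal fields agree on overlaps. They define an embedding
\[
 \Psi:U\to\reg L,\qquad\Psi(y)=y+w(y),\qquad|w(y)|\le C\xi^2|y|,
\]
and the metric pulled back by $\Psi$ differs from that of $\bC$ by at most
$C\xi$. Let $\eta\in[0,1]$ be a Lipschitz function of $d(x)/|x|$ that vanishes
for $d\le2\rho|x|$ and equals one for $d\ge3\rho|x|$. We transfer $u$ to the
cone by setting
\begin{equation}\label{eq:transfer}
 \tilde u=u\circ\Psi\quad\text{on }U,\qquad
 f=\eta\tilde u\quad\text{on }\reg\bC\cap B_{(1-S^{-2})R},
\end{equation}
with $f=0$ outside $U$. For a ball $B$, we write $\lambda B$ for the concentric
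ball with $\lambda$ times the radius.

\begin{proposition}\label{prop:approximation}
Let $B=B_s(y)$, where $y\in\spt\bC\setminus\{0\}$,
$S^{-2}\le s/|y|\le1/100$, and $10B\subset B_R$. Put $m=\sup_{4B}|u|$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item There is $b\in H^1(3B)$, harmonic on $\reg\bC\cap3B$, such that
$|b|\le m$ and
\begin{equation}\label{eq:approximation}
 s^{-n}\int_{3B}|b-f|^2\dd\mu_\bC\le CS^{-1-1/n}m^2.
\end{equation}
\item We have
\begin{equation}\label{eq:sup-by-L2}
 m^2\le Cs^{-n}\int_{6B}f^2\dd\mu_\bC+C\rho\sup_{5B}u^2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling, take $|y|=1$. Note that $8B\subset B_{(1-S^{-2})R}$. In the proof
of (i), all integrals are taken with respect to $\mu_\bC$.

\emph{Step 1. The equilibrium potential.}
Let $\Gamma=3B\cap\{d<4\rho|x|\}$. Let $p$ minimize the Dirichlet energy among
the functions in $H_0^1(4B)$ that are at least one almost everywhere on
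$\Gamma$. Then $0\le p\le1$, and for $\psi\in H_0^1(4B)$,
\begin{equation}\label{eq:equilibrium}
 \int\nabla p\cdot\nabla\psi\ge0\quad\text{if }\psi\ge0,\qquad
 \int\nabla p\cdot\nabla\psi=0\quad\text{if }\psi=0\text{ on }\Gamma.
\end{equation}
As a competitor, use the function of Lemma~\ref{lem:cutoff}, with $a=5\rho$ and
radius $4s$, times a cutoff between $3B$ and $4B$. Since
$\log(s/\rho)\ge cS$, this gives
\[
 \int|\nabla p|^2\le Cs^{n-2}S^{-1}.
\]
For $0<\lambda\le1$, the function $\min\{p,\lambda\}-\lambda p$ vanishes on
$\Gamma$. Hence \eqref{eq:equilibrium} yields the classical identity
$\int|\nabla\min\{p,\lambda\}|^2=\lambda\int|\nabla p|^2$. By
\eqref{eq:sobolev},
\[
 s^{-n}\mu_\bC\{p\ge\lambda\}
 \le C\min\bigl\{1,(\lambda S)^{-n/(n-2)}\bigr\}
 \le C(\lambda S)^{-1-1/n}.
\]
Multiplying by $2\lambda$ and integrating over $(0,1)$, we obtain
\begin{equation}\label{eq:p-L2}
 s^{-n}\int p^2\le CS^{-1-1/n}.
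\end{equation}

\emph{Step 2. Comparison.}
We have $f\in H^1(3B)$ and $|f|\le m$ on $3B$. Let $z\in H_0^1(3B)$ solve
\[
 \int\nabla z\cdot\nabla\psi=\int\nabla f\cdot\nabla\psi
 \qquad\bigl(\psi\in H_0^1(3B)\bigr),
\]
and put $b=f-z$. This function is harmonic. Testing with $(\pm b-m)_+$ gives
$|b|\le m$, and hence $|z|\le2m$.

The function $\psi=(z-2mp)_+$ belongs to $H_0^1(3B)$ and vanishes on $\Gamma$.
Outside $\Gamma$ we have $f=\tilde u$. By \eqref{eq:equilibrium},
\[
 \int|\nabla\psi|^2=\int\nabla(z-2mp)\cdot\nabla\psi
 \le\int\nabla z\cdot\nabla\psi=\int\nabla\tilde u\cdot\nabla\psi.
\]
Since $\psi=\eta\psi$, it is a limit in $H^1$ of functions with compact support
in $U\cap3B$. The function $\tilde u$ is harmonic there for the pulled-back
metric. Therefore, using \eqref{eq:caccioppoli} on $L$,
\[
 \Bigl|\int\nabla\tilde u\cdot\nabla\psi\Bigr|
 \le C\xi\|\nabla\tilde u\|_{L^2(U\cap3B)}\|\nabla\psi\|_{L^2}
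 \le C\xi ms^{(n-2)/2}\|\nabla\psi\|_{L^2}.
\]
By \eqref{eq:sobolev} and H\"older's inequality,
$\int\psi^2\le C\xi^2m^2s^n$. The same estimate holds for $(-z-2mp)_+$.
Together with \eqref{eq:p-L2}, these bounds prove \eqref{eq:approximation}.

\emph{Step 3. Proof of \textup{(ii)}.}
Let $x\in\spt L\cap5B$ and $d(x)\ge4\rho$. By \eqref{eq:hausdorff} and
Lemma~\ref{lem:graph}, $x=\Psi(y')$ for a point $y'\in6B$ with $\eta(y')=1$.
To estimate the remaining part of $L$, use \eqref{eq:close} with a test
function of Lipschitz constant $C/\rho$. Together with \eqref{eq:tame2}, this
gives
\[
 \mu\bigl(5B\cap\{d<4\rho\}\bigr)
 \le\mu_\bC\bigl(6B\cap\{d<5\rho\}\bigr)+C\rho^{-1}e^{-2S/3}
 \le\rho s^n,
\]
where the last inequality uses $s\ge S^{-2}$ and \eqref{eq:rho}. Now
\eqref{eq:sup-by-L2} follows from \eqref{eq:mean-value}, applied on balls of
radius $s$ with centers in $4B$.
\end{proof}

\section{Finite order of vanishing}\label{sec:finite}

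In this section, $\bC$ is tame, $t=-\log|x|$, and $\|\cdot\|$ is the norm of
$L^2(|x|^{-n}\mu_\bC)=L^2(\R\times\Sigma)$. The following Carleman estimate
needs no information on the gaps of $\cD(\bC)$.

\begin{lemma}\label{lem:carleman}
Let $I$ be a compact interval, and let $g\in C^2(I)$ satisfy $g'\ge A>0$ and
$g''\ge A'>0$. Suppose that $v\in H^1(\Cx^n)$ vanishes outside $\{t\in I\}$
and that $\Delta v\in L^2(\reg\bC)$. Then
\[
 A^2A'\|e^{g}v\|^2\le\bigl\|e^{g}|x|^2\Delta v\bigr\|^2.
\]
\end{lemma}

\begin{proof}
Let $a\ge0$, let $\varphi\in H^1(\R)$ be supported in $I$, and put
$w=e^g\varphi$. Integration by parts gives
\[
 \int\bigl|e^g(\partial_t+a)\varphi\bigr|^2
 =\int\bigl(|w'|^2+(a-g')^2w^2+g''w^2\bigr)\ge A'\int w^2,
\]
and
\[
 -\int w\,e^g(\partial_t-a)\varphi=\int(a+g')w^2\ge A\int w^2.
\]
The second inequality implies
$\int|e^g(\partial_t-a)\varphi|^2\ge A^2\int w^2$. Apply these estimates to
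the two factors in \eqref{eq:factorization} and sum over $k$.
\end{proof}

Given large numbers $S$ and $M$, set
\begin{equation}\label{eq:parameters}
 \gamma=\frac1{2n},\qquad
 \kappa=\frac{\gamma}{256}S^{-1-\gamma},\qquad
 T=\frac{S^{1/2+\gamma}}{M}.
\end{equation}
The next proposition says that a potential of size $e^{-S}$ cannot nearly touch
an upper bound whose logarithm has this much concavity.

\begin{proposition}\label{prop:no-touching}
There is $M_0=M_0(n,\Lambda,K)$ with the following property. Let
$M_0\le M\le S^2$. Let $L$ be a special Lagrangian cycle in $B_{e^{3T}}$ with
the mass bounds \eqref{eq:mass}, tangent cone $\bC$ at $0$, and a Liouville
potential satisfying
\begin{alignat}{2}
 |\beta|&\le|x|^2\exp\bigl(-\tfrac34S-\tfrac12M(t+3T)\bigr),
 &\qquad&t>-3T,\label{eq:tail}\\
 |\beta|&\le|x|^2\exp\bigl(-S-Mt-2\kappa M^2t^2\bigr),
 &&|t|<3T.\label{eq:gaussian}
\end{alignat}
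Then $|\beta|<e^{-S-1}$ on $\reg L\cap\partial B_1$.
\end{proposition}

\begin{proof}
Suppose that $|\beta(x_0)|\ge e^{-S-1}$ with $|x_0|=1$. We derive a
contradiction when $M_0$, and hence $S$, is large. Note that $MT\to\infty$ and
$\kappa MT\to0$ as $S\to\infty$.

\emph{Step 1. Closeness to the cone.}
For $r\le e^{2T}$, \eqref{eq:caccioppoli} gives
\[
 \int_{B_r}|\nabla\beta|\dd\mu\le CMr^{n-1}\sup_{B_{e^{1/M}r}}|\beta|.
\]
Insert this bound and \eqref{eq:tail} into \eqref{eq:motion}, and let the
inner radius tend to zero along a sequence defining $\bC$. We find
\[
 \bd(\mu_r,\mu_\bC)
 \le CM\int_{-3T}^\infty e^{-3S/4-M(t+3T)/2}\dd t\le Ce^{-3S/4}.
\]
Thus \eqref{eq:close} holds with $R=e^{2T}$. Put $u=e^S\beta$, and define $f$
by \eqref{eq:transfer}.

\emph{Step 2. A weighted sum of local maxima.}
Let $g(t)=(M+2)t+\kappa M^2t^2$. For $|t|<3T$, we have
\begin{equation}\label{eq:weight}
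 M/2\le g'\le2M,\qquad g''=2\kappa M^2,\qquad
 e^g|u|\le e^{-\kappa M^2t^2},
\end{equation}
the last inequality by \eqref{eq:gaussian}. By the Vitali lemma, there are
finitely many points $y_i\in\spt\bC\cap\{|t|\le T\}$ such that the balls
\[
 B^i=B_{s_i}(y_i),\qquad s_i=|y_i|/M,
\]
cover this set and the balls $\frac15B^i$ are disjoint. Write $j\sim i$ if
$10B^i$ meets $10B^j$. Each index has a bounded number of such neighbors, and
$g$ has bounded oscillation on $10B^i$. Proposition~\ref{prop:approximation}
applies to every $B^i$. Set
\[
 m_i=\sup_{4B^i}|u|,\qquad a_i=M^{-n}e^{2g(t(y_i))}m_i^2,\qquad
 \cM=\sum_ia_i.
\]
By \eqref{eq:hausdorff}, $x_0$ lies in some $4B^i$. Hence
\begin{equation}\label{eq:M-lower}
 \cM\ge cM^{-n}\ge cS^{-2n}.
\end{equation}
Disjointness and the lower mass bound give $\sum_iM^{-n}\le CT\le CS$. Since
$\kappa M^2T^2=\gamma S^\gamma/256$, \eqref{eq:weight} implies
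\begin{equation}\label{eq:outer}
 \sum_{|t(y_i)|\ge T/8}a_i\le CSe^{-cS^\gamma}=:\delta.
\end{equation}

\emph{Step 3. Gluing the harmonic approximations.}
Let $b_i$ be the harmonic function on $3B^i$ given by
Proposition~\ref{prop:approximation}, and write $\eps=S^{-1-1/n}$. Choose
$\chi_i\in C_c^\infty(2B^i)$ with $|D^k\chi_i|\le Cs_i^{-k}$ for $k\le2$ and
$\sum_i\chi_i=1$ on $\spt\bC\cap\{|t|\le T\}$. Since $\bC$ is minimal,
$|\Delta\chi_i|\le Cs_i^{-2}$. Put $v=\sum_i\chi_ib_i$. On
$B^i\cap\{|t|<T\}$,
\[
 \Delta v=\sum_{j\sim i}
 \bigl(2\nabla\chi_j\cdot\nabla(b_j-b_i)+(b_j-b_i)\Delta\chi_j\bigr).
\]
The difference $b_j-b_i$ is harmonic on $3B^i\cap3B^j$, which contains a
neighborhood of $B^i\cap2B^j$ of radius $cs_i$. Both $b_i$ and $b_j$
approximate the same function $f$. Thus \eqref{eq:approximation} and the
Caccioppoli inequality on $\bC$ give
\begin{align}
 s_i^{-n}\int_{B^i\cap\{|t|<T\}}\bigl(|v-f|^2+s_i^4|\Delta v|^2\bigr)\dd\mu_\bC
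 &\le C\eps\sum_{j\sim i}m_j^2,\label{eq:glued-error}\\
 s_i^{-n}\int_{B^i}\bigl(v^2+s_i^2|\nabla v|^2\bigr)\dd\mu_\bC
 &\le C\sum_{j\sim i}m_j^2.\label{eq:glued-size}
\end{align}

Let $\zeta(t)$ be smooth, equal to one for $|t|\le T/4$, and equal to zero for
$|t|\ge T/2$. Since $MT\ge1$, we may assume $|\zeta^{(k)}|\le CM^k$ for
$k\le2$. We have
\[
 |x|^2\Delta(\zeta v)
 =\zeta|x|^2\Delta v+2\zeta'\partial_tv+\bigl(\zeta''-(n-2)\zeta'\bigr)v.
\]
Estimate the first term by \eqref{eq:glued-error}. The other terms are
supported in $\{|t|\ge T/4\}$ and are controlled by \eqref{eq:glued-size} and
\eqref{eq:outer}. Since $|x|$ is comparable to $Ms_i$ on $B^i$, we obtain
\[
 \bigl\|e^g|x|^2\Delta(\zeta v)\bigr\|^2\le CM^4(\eps\cM+\delta).
\]
Lemma~\ref{lem:carleman} and \eqref{eq:weight} now give
\begin{equation}\label{eq:after-carleman}
 \|e^g\zeta v\|^2\le C\kappa^{-1}(\eps\cM+\delta).
\end{equation}

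\emph{Step 4. Absorption.}
If $|t(y_i)|<T/8$, then $\zeta=1$ on $6B^i$. For these indices,
\eqref{eq:sup-by-L2} and \eqref{eq:weight} give
\[
 a_i\le C\int_{6B^i}e^{2g}f^2|x|^{-n}\dd\mu_\bC+C\rho M^{-n}.
\]
Sum over them, replace $f$ by $v$ using \eqref{eq:glued-error}, and add
\eqref{eq:outer}. By \eqref{eq:after-carleman},
\[
 \cM\le C\|e^g\zeta v\|^2+C\eps\cM+C\rho S+\delta
 \le C\frac{\eps}{\kappa}\cM+C\frac{\delta}{\kappa}+C\rho S.
\]
Since $\eps/\kappa\le CS^{-1/(2n)}$, the first term on the right can be
absorbed. Hence $\cM\le CS^3e^{-cS^\gamma}$, which contradicts
\eqref{eq:M-lower} for large $S$.
\end{proof}

It remains to show that a nonzero potential vanishing to infinite order would
nearly touch such an upper bound.

\begin{theorem}\label{thm:finite-order}
Let $L$ have a tame tangent cone at $0$ and a Liouville potential with
$\beta=O(|x|^k)$ for every $k$. Then $\beta=0$ near $0$.
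\end{theorem}

\begin{proof}
Suppose not. On $\{\beta\ne0\}$, put $F=\log(|x|^2/|\beta|)$, and let
\[
 F_*(t)=\inf\{F(x):t(x)\ge t\}.
\]
For large $t$, this function is finite and nondecreasing, and
$F_*(t)/t\to\infty$.

\emph{Step 1. The initial scale.}
As in Borel's growth lemma, there are arbitrarily large $t_1$ such that
\begin{equation}\label{eq:borel}
 F_*(t_1+S_1^{-1/2})\le2S_1,\qquad S_1:=F_*(t_1).
\end{equation}
Indeed, otherwise $F_*$ would at least double at each step of the iteration
$t\mapsto t+F_*(t)^{-1/2}$, started at a large value. The iterates would stay
bounded while the values of $F_*$ tend to infinity, which is impossible. Fix a
large $t_1$ satisfying \eqref{eq:borel}.

\emph{Step 2. A convex minorant.}
For $s\ge1$, let $\Phi(s)=s+s^{1-\gamma}$. Then $1\le\Phi'\le2$ and
$\Phi''(s)=-\gamma(1-\gamma)s^{-1-\gamma}$. Define
\[
 \tau=\inf_{t(x)>t_1}\frac{\Phi(F(x))-\Phi(S_1/2)}{t(x)-t_1}.
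\]
Since $F(x)\ge S_1$, the quotient is at least $F(x)/(2t(x))$. It follows that
$\tau\to\infty$ as $t_1\to\infty$, and that $t(x)$ stays bounded along any
minimizing sequence. By \eqref{eq:borel}, there is a point with
$t(x)\ge t_1+S_1^{-1/2}$ and $F(x)\le3S_1$. Hence $\tau\le6S_1^{3/2}$.

Define $h$ on $[t_1,\infty)$ by $\Phi(h(t))=\Phi(S_1/2)+\tau(t-t_1)$. Then
\begin{equation}\label{eq:h}
 \frac\tau2\le h'\le\tau,\qquad
 h''=-\frac{\Phi''(h)}{\Phi'(h)}(h')^2\ge\frac{\gamma}{16}h^{-1-\gamma}\tau^2.
\end{equation}
By the definition of $\tau$,
\begin{equation}\label{eq:minorant}
 |\beta(x)|\le|x|^2e^{-h(t(x))}\qquad(t(x)>t_1).
\end{equation}
A minimizing sequence provides a point $x_0$, with $t_0:=t(x_0)>t_1$, such that
$F(x_0)\le h(t_0)+1$. Put
\[
 S=h(t_0)\ge S_1-1,\qquad M=h'(t_0)\in[\tau/2,\tau].
\]
If $t_1$ is large, then $M_0\le M\le S^2$.

\emph{Step 3. The contradiction.}
Define $\kappa$ and $T$ by \eqref{eq:parameters}. Since
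$h(t_0)-h(t_1)=S-S_1/2\ge S/3$, we have $t_0-t_1\ge S/(6M)>3T$. For
$|t-t_0|\le3T$,
\[
 |h(t)-S|\le6S^{1/2+\gamma}\le S/4,
\]
and \eqref{eq:h} gives $h''\ge4\kappa M^2$ on this interval. Consequently
\begin{alignat*}{2}
 h(t)&\ge\tfrac34S+\tfrac12M(t-t_0+3T),&\qquad&t\ge t_0-3T,\\
 h(t)&\ge S+M(t-t_0)+2\kappa M^2(t-t_0)^2,&&|t-t_0|\le3T.
\end{alignat*}
Dilate $L$ by the factor $|x_0|^{-1}$. This replaces $t$ by $t-t_0$ and
preserves $|\beta|/|x|^2$, the mass bounds, and the tangent cones. By
\eqref{eq:minorant}, the dilated cycle satisfies \eqref{eq:tail} and
\eqref{eq:gaussian}. Its potential has modulus at least $e^{-S-1}$ at
$x_0/|x_0|$, contrary to Proposition~\ref{prop:no-touching}.
\end{proof}

\section{Decay rates and unique continuation}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\alpha$ be the limit in Proposition~\ref{prop:limit}, which also gives
(3). If $\alpha=\infty$, then $H(r)=O(r^k)$ for every $k$, and
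\eqref{eq:mean-value} gives $\beta=O(|x|^k)$ for every $k$. By
Theorem~\ref{thm:finite-order}, $\beta$ vanishes near $0$. Then $x^\perp=0$
there and $L$ is a cone near $0$, which is excluded. Thus $\alpha<\infty$.

Since $r^nH(r)$ is nondecreasing and $D_j\to\alpha$, the ratio $H(2r)/H(r)$ is
bounded for small $r$, and
\begin{equation}\label{eq:H-rate}
 H(r)=r^{2\alpha+o(1)}.
\end{equation}
Let $r_i\to0$ and $\mu_{r_i}\to\mu_\bC$. Lemma~\ref{lem:compactness} applies
for every $R$. A subsequence of $u_i=H(r_i)^{-1/2}\beta(r_i\,\cdot)$ therefore
converges to a harmonic function $u$ on $\reg\bC$ with $H_u(1)=1$. Choose
$q_i\in[1,2)$ such that $q_ir_i$ is a power of $2$, and assume $q_i\to q$. Since
$D_j\to\alpha$,
\[
 H_u(q)=4^\alpha H_u(q/2)=4^{2\alpha}H_u(q/4).
\]
By \eqref{eq:rigidity}, $u$ is homogeneous of degree $\alpha$ and
$\alpha\in\cD(\bC)$. This proves (2). Since $\alpha\ge2$, every limit obtained
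in this way satisfies
\begin{equation}\label{eq:nonconstant}
 \nabla u\not\equiv0\quad\text{on }\reg\bC\cap B_1.
\end{equation}

By \eqref{eq:nonconstant} and compactness, there is $c_L>0$, depending on $L$,
such that $\int_{B_r}|\nabla\beta|^2\dd\mu\ge c_Lr^{n-2}H(r)$ for small $r$.
Hence \eqref{eq:excess} and \eqref{eq:H-rate} give
\[
 \cE(r)\ge\omega_n^{-1}c_Lr^{-4}H(r)=r^{2(\alpha-2)+o(1)}.
\]
If $\alpha=2$, this proves (1), because $\cE$ is bounded. If $\alpha>2$, use
\eqref{eq:caccioppoli} to obtain
\[
 \cE(2^{-j})-\cE(2^{-j-1})\le Ce_{j-1}^2=2^{-j(2(\alpha-2)+o(1))}.
\]
Summation gives the matching upper bound.

To prove (4), it suffices by \eqref{eq:H-rate} to exclude a sequence $r_i\to0$
along which
\[
 \int_{B_1}\dist(x,\spt\bC)^2\dd\mu_{r_i}=o\bigl(r_i^{-4}H(r_i)\bigr).
\]
Near any compact subset of $\reg\bC\cap B_1$, the rescaled cycles are normal
graphs of fields $w_i$ that tend smoothly to zero, and $|w_i|$ is the distance
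to $\spt\bC$. Both submanifolds are minimal, so interior estimates bound the
$C^1$ norm of $w_i$ by its $L^2$ norm on a slightly larger set. Since $\bC$ is
a cone, $|x^\perp|\le C(|w_i|+|Dw_i|)$ on the graph. It follows that
\[
 |\nabla u_i|=r_i^2H(r_i)^{-1/2}|x^\perp|\longrightarrow0
\]
on compact subsets of $\reg\bC\cap B_1$. This contradicts
\eqref{eq:nonconstant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\bC$ is the only tangent cone at $0$. Under
\eqref{eq:flat-excess}, this follows from \eqref{eq:motion} and
\eqref{eq:L1-excess}, which give
\[
 \bd(\mu_r,\mu_s)\le C\int_s^r\cE(\rho)^{1/2}\frac{\mathrm d\rho}{\rho}.
\]
Under \eqref{eq:flat-distance}, every tangent cone is supported in $\spt\bC$.
By the constancy theorem, it has constant integer multiplicity on each of the
finitely many components of $\reg\bC$. Its density at $0$ is $\Theta$, so there
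are only finitely many possibilities. The set of tangent cones is connected,
being the limit set of the continuous precompact curve $r\mapsto\mu_r$. It
therefore consists of $\bC$ alone.

If $L$ were not a cone near $0$, Theorem~\ref{thm:rate} would apply. Its part
(1) contradicts \eqref{eq:flat-excess}, and its part (4) contradicts
\eqref{eq:flat-distance}. Hence $L$ is a cone near $0$ and agrees there with
its tangent cone $\bC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:automatic}]
If $\Theta<2$, all mass ratios of a tangent cone, at all centers, are at most
$\Theta$. Proposition~\ref{prop:tame}(ii) shows that the cone is tame.

The gradient graph of $u$ is a Lipschitz special Lagrangian graph \cite{HL},
with Liouville potential $x\cdot Du-2u$, where $x\in\R^n$. Its tangent cones,
and all limits of their translates and dilates, are Lipschitz graphs of
multiplicity one. Proposition~\ref{prop:tame}(ii) applies again. If $u-u_0$
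vanishes to infinite order, then $r^{-2}u(r\,\cdot)\to u_0$ with uniformly
bounded Hessians. Thus $u_0\in C^{1,1}$, and its gradient graph is the tangent
cone at $0$. By interpolation, $Du-Du_0$ also vanishes to infinite order, so
\eqref{eq:flat-distance} holds. Theorem~\ref{thm:main} gives $Du=Du_0$ near
$0$, and hence $u=u_0$ there.
\end{proof}

\appendix
\section{Criteria for tameness}\label{sec:tame}

\begin{proposition}\label{prop:tame}
A special Lagrangian cone $\bC$ satisfies \textup{(A2)} in each of the
following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item $\bC$ has multiplicity one almost everywhere and
$\spt\bC\cap\partial B_1$ is subanalytic.
\item No limit of translates and dilates of $\bC$ is a plane of multiplicity at
least two.
\end{enumerate}
\end{proposition}

A compact minimal immersion in a sphere is real analytic, so its image is
subanalytic. Thus (i) covers the examples listed after \textup{(A2)}.

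\begin{proof}
The definition shows that $r_\bC$ is $1$-Lipschitz and homogeneous of degree
one on $\spt\bC$. By the upper mass bound, \eqref{eq:tame2} follows if
$\spt\bC\cap B_s(x)\cap\{d<\rho\}$ can be covered by $C(s/\rho)^{n-2}$ balls of
radius $C\rho$. In this proof, constants may depend on $\bC$.

In case (i), take $d=\dist(\cdot,\sing\bC)$. The sets $\spt\bC$ and
$\sing\bC$ and the functions $d$ and $r_\bC$ are globally subanalytic
\cite{DM}. On the compact link, both functions are continuous, and $r_\bC$
vanishes only where $d$ does. The \L ojasiewicz inequality gives
\eqref{eq:tame1}. By Almgren's theorem, $\sing\bC$ has dimension at most $n-2$.
The intersection of a globally subanalytic set of dimension at most $k$ with
any ball of radius $s$ can be covered by $C(s/\rho)^k$ balls of radius
$\rho\le s$ \cite{YC}. This proves \eqref{eq:tame2}.

In case (ii), we may assume that $\bC$ is not a plane. Then $0$ is a singular
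point, and the restriction $\rho\le|x|$ in the definition of $r_\bC$ is
automatic. Take
\[
 d(x)=\inf_{y\in\spt\bC}\bigl(r_\bC(y)+|x-y|\bigr).
\]
This function extends $r_\bC$, so \eqref{eq:tame1} holds. A ball is called
$(k,\eps)$-symmetric if, after rescaling to the unit ball, $\bC$ is within
$\eps$ of a cone invariant along a $k$-dimensional subspace. There is
$\eps>0$ such that
\begin{equation}\label{eq:eps-regularity}
 y\in\spt\bC,\quad B_r(y)\text{ is }(n-1,\eps)\text{-symmetric}
 \quad\Longrightarrow\quad r_\bC(y)\ge\eps r.
\end{equation}
Otherwise, rescalings of a sequence of counterexamples converge in the unit
ball to an area-minimizing cone invariant in $n-1$ directions. Such a cone is a
plane with integer multiplicity. The multiplicity is one by (ii), and Allard's
theorem gives a contradiction.

We now use the theorem of Naber--Valtorta \cite{NV} for stationary integral
varifolds with bounded mass in $B_2$. It states that the points $y\in B_1$ for
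which no ball $B_r(y)$, $\delta\le r<1$, is $(k+1,\eps)$-symmetric can be
covered by $C\delta^{-k}$ balls of radius $\delta$. Here $C$ depends only on
the dimensions, the mass bound, and $\eps$. For $\rho<\eps s$, rescale $B_s(x)$
to $B_1$ and take $k=n-2$ and $\delta=\rho/(\eps s)$. By
\eqref{eq:eps-regularity}, this gives the required cover of
$B_s(x)\cap\{r_\bC<\rho\}$. For $\rho\ge\eps s$, a single ball suffices.
\end{proof}

\end{document}
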